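# Sharp correlation decay and the mass gap for finite lattice gauge theories at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** For four-dimensional lattice gauge theory with any finite gauge group, we prove exponential decay of correlations for all observables, with a prefactor linear in the size of the smaller support. Our weak coupling condition does not involve the order of the group. In infinite volume we compute the mass gap up to an additive $o(1)$, uniformly over all groups and representations, and show that observables in disjoint rectangles decorrelate at this rate with no prefactor. For supports of general shape the prefactor cannot be removed.

## 1. Introduction

Wilson [Wil74] introduced lattice gauge theories as discrete versions of Yang–Mills theory; see [Cha19] for a survey. A basic question is whether their correlations decay exponentially, and at what rate. This rate is the mass gap. At strong coupling, a high temperature expansion gives exponential decay for every compact group [OS78]. Weak coupling is much harder, and we study it for finite groups $G$.

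Our starting point is the theorem of Adhikari and Cao [AC25]. In the notation of Section 1.3, they show that if $\beta\Delta_G\ge 114+4\log|G|$, then conjugacy invariant functions $f_1,f_2$ of holonomies in rectangles $B_1,B_2$ at distance $L$ satisfy
$$|\mathrm{Cov}(f_1,f_2)|\le 4\,(4\cdot10^{24}|G|^2)^{|B_1|+|B_2|}\,\|f_1\|_\infty\|f_2\|_\infty\,e^{-\beta\Delta_G(L-1)/2}.\tag{1.1}$$
Here $|B_i|$ counts plaquettes. At fixed $\beta$, this bound is informative only when $L$ exceeds a multiple of the volumes of the rectangles. It says nothing about linked loops, however far apart they are. We remove these restrictions and determine the true rate of decay.

### 1.1. Previous work

For finite Abelian groups, exponential decay was proved by Seiler [Sei82] with a cluster expansion, and by Forsström [For22] with a coupling. Forsström's condition is $30\epsilon_1<1$ in the notation below, which is weaker than ours for small Abelian groups. Duncan and Schweinhart [DS26] treat Potts gauge theories through the plaquette random cluster model.

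Borgs [Bor84] observed that the Abelian expansion does not extend to general groups. Szlachányi and Vecsernyés [SV89] proposed grouping defects into knots, and Cao [Cao20] developed this idea to compute Wilson loop expectations.

From [Cao20] we take the separation of defects by rectangles with simply connected boundary. From [For22, AC25] we take the idea of swapping two independent samples. Our grouping rule is modelled on the multiscale contours of Fröhlich and Spencer [FS82]; see also [ABM23]. The use of reflection positivity [OS78] to pass from decay to a spectral bound is standard. So is the device of cutting a long defect at its thinnest cross-sections; see [BF85].

### 1.2. The main difficulties

The first difficulty is linking. For non-Abelian $G$, weights do not factor over connected defects, and linking is not a pairwise relation. This is the obstruction to a cluster expansion described in [AC25]. We use a coarser rule which is pairwise, gives exact factorization, and still produces only exponentially many shapes.

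The second is the size of the observables. The prefactor in (1.1) comes from treating $B_1$ and $B_2$ as defects. We instead integrate out the defects one at a time, starting from the smallest, by operators that act locally on the observables.

The third is the size of the group. Counting the group elements carried by a defect loses powers of $|G|$. We replace counting by Hölder's inequality in the manner of Loomis and Whitney [LW49]. To find the exact rate, we refine this into $\ell^p$ estimates for the transfer matrix.

### 1.3. Definitions and notation

Let $G$ be a nontrivial finite group, and let $\rho$ be a unitary representation with character $\chi$. For $\beta\ge0$ put
$$\varphi(g)=e^{-\beta\,\mathrm{Re}(\chi(1)-\chi(g))},\qquad \Delta_G=\min_{g\ne1}\mathrm{Re}(\chi(1)-\chi(g)),\qquad a=e^{-\beta\Delta_G}.$$
Let $\Lambda\subset\mathbb Z^4$ be a cube of side $N\ge1$, with vertex set $\Lambda_0$. A configuration $\sigma$ assigns elements of $G$ to the oriented edges, with $\sigma_{(y,x)}=\sigma_{(x,y)}^{-1}$. Write $\sigma_p$ for the product around a plaquette $p$. The lattice gauge theory on $\Lambda$ is the probability measure $\mu_\Lambda(\sigma)\propto\prod_p\varphi(\sigma_p)$.

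An *observable on* a finite edge set $A$ is any complex function of $(\sigma_e)_{e\in A}$. The distance between two edge sets is the least $\ell^\infty$ distance between their endpoints. We write $\mathrm{Cov}(f,g)=\mathbb E fg-\mathbb Ef\,\mathbb Eg$ and $\mathrm{Var}f=\mathbb E|f-\mathbb Ef|^2$. The letter $C$ denotes absolute constants. Set
$$\epsilon_q=\Big(\sum_{g\ne1}\varphi(g)^q\Big)^{1/q},\qquad \epsilon=\epsilon_2,\qquad \epsilon_\Lambda=\epsilon_{(2N+2)/(N+2)},\qquad \eta=10^{-12}.$$
Thus $\epsilon_\Lambda\le\epsilon_1$, and $\epsilon_\Lambda$ decreases to $\epsilon$ as $N\to\infty$.

**Theorem 1.1.** *Suppose $\epsilon_\Lambda\le\eta$. Let $f_1,f_2$ be observables on edge sets $A_1,A_2$ of $\Lambda$ at distance $L\ge1$. Then, under $\mu_\Lambda$,*
$$|\mathrm{Cov}(f_1,f_2)|\le\min(|A_1|,|A_2|)\,\|f_1\|_\infty\|f_2\|_\infty\,(\epsilon_\Lambda/\eta)^{2(L-1)}.$$

The hypothesis of (1.1) gives $\epsilon_\Lambda/\eta\le e^{-3\beta\Delta_G/4}$, so Theorem 1.1 implies (1.1).

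Let $T$ denote translation of observables by the unit vector $\mathbf e_4$.

**Theorem 1.2.** *Suppose $\epsilon<\eta$. Then $\mu_\Lambda$ converges to a measure $\mu$ as $\Lambda\uparrow\mathbb Z^4$. Define its mass gap $m$ by*
$$e^{-m}=\sup_{f,g}\ \limsup_{n\to\infty}|\mathrm{Cov}(f,T^ng)|^{1/n},$$
*the supremum being over all observables. Then $e^{-m}\le(\epsilon/\eta)^4$. Any observables $f_1,f_2$ on two rectangles at distance $L\ge1$ satisfy*
$$|\mathrm{Cov}(f_1,f_2)|\le e^{-mL}\sqrt{\mathrm{Var}f_1\,\mathrm{Var}f_2}.$$

Let $\lambda$ be the largest eigenvalue of the symmetric matrix
$$M(g,h)=\varphi(g)^2\,\varphi(gh^{-1})\,\varphi(h)^2,\qquad g,h\in G\setminus\{1\}.$$

**Theorem 1.3.** *There is an absolute constant $\epsilon_0>0$ such that, for all $G,\rho,\beta$ with $\epsilon\le\epsilon_0$,*
$$|m+\log\lambda|\le\epsilon^{1/60}.$$

**Theorem 1.4.** *Let $G=\{\pm1\}$ with the sign representation. For every $L\ge1$ there is $c_L>0$ such that, for all large $\beta$, there are $\{0,1\}$-valued functions $f_1,f_2$ of the plaquette variables in two finite sets at distance at least $L$ with $\mathrm{Cov}(f_1,f_2)\ge c_L$ under $\mu$.*

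So no bound $Ce^{-c\beta L}\|f_1\|_\infty\|f_2\|_\infty$ holds for supports of general shape. The preprint version of [For22] states its bound with no factor depending on the supports; Theorem 1.4 shows that such a factor is needed.

**Remark 1.5 (the rate).** The off-diagonal part of $M$ has Hilbert–Schmidt norm at most $a^3\epsilon^2$. Hence
$$a^4\le\lambda\le a^4+a^3\epsilon^2,\tag{1.2}$$
and $3\beta\Delta_G\le m\le4\beta\Delta_G+\epsilon^{1/60}$ when $\epsilon$ is small. Both coefficients are optimal. For fixed $G$ and $\beta\to\infty$ we get $m=4\beta\Delta_G+o(1)$. For the regular representation, which gives the Potts action, $\lambda=a^4(1+(|G|-2)a)$. In that case $m/(\beta\Delta_G)\to3$ as $|G|\to\infty$ with $\epsilon$ fixed.

**Remark 1.6 (the range of $\beta$).** The hypothesis of Theorem 1.1 holds if
$$\beta\Delta_G\ge28+\Big(\frac12+\frac1{2N+2}\Big)\log|G|\qquad\text{or}\qquad\beta\Delta_G\ge28+3(\dim\rho)^2.$$
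The first case is immediate. For the second, put $D=\dim\rho$. The matrices $\rho(g)$ are $\sqrt{2\Delta_G}$-separated in $\mathbb R^{2D^2}$. By comparing volumes, for each integer $t\ge1$ at most $(1+2\sqrt{t+1})^{2D^2}\le15^{tD^2}$ elements have $\varphi(g)\ge a^{t+1}$. Thus $\epsilon_1\le\sum_{t\ge1}(15^{D^2}a)^t\le\eta$.

The coefficient $1/2$ cannot be lowered. For the Potts action with $|G|$ large, the free energy is not differentiable at $\beta\Delta_G=\log(1+\sqrt{|G|})$ [KS82, LMR89]. Uniform exponential decay around that point would bound its second derivative.

For every $(G,\rho)$, our range is also within a factor $3$ of the range in which defects are rare. Indeed, if each bulk plaquette has $\sigma_p\neq1$ with probability at most $\pi$, then varying one edge gives $\pi\ge\epsilon_6^6(1-6\pi)$. The value of $\epsilon_6^6$ at $\beta$ is the value of $\epsilon^2$ at $3\beta$.

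Two questions remain open. We do not remove the prefactor for rectangles close to the boundary of a finite cube. We also do not decide whether, at fixed $\beta$, covariances tend to zero with $L$ uniformly over supports of all shapes and sizes.

Sections 2–4 prove Theorem 1.1, and Section 5 proves Theorem 1.2. Section 6 deduces Theorem 1.3 from a weight bound, which is proved in Section 7. Section 8 proves Theorem 1.4. Two combinatorial lemmas are in the appendix.

## 2. Preliminaries

We regard cells and rectangles as closed subsets of $\mathbb R^4$. A *unit cube* is a 4-cell, and a *slice* is a hyperplane $\{x_i=t\}$ with $t\in\mathbb Z$. A plaquette is *frustrated* if $\sigma_p\ne1$, and $\operatorname{supp}\sigma$ is the set of frustrated plaquettes. A region is *flat* if it contains none. Gauge transformations act by $(h\cdot\sigma)_{(x,y)}=h_x\sigma_{(x,y)}h_y^{-1}$ and preserve $\mu_\Lambda$. We use two standard facts.

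- **(F1)** A configuration that is flat on a simply connected complex agrees there with a gauge transform of the trivial configuration $\mathbf 1$.
- **(F2)** No 3-cell has exactly one frustrated face.

By (F2), a non-flat slice of $\Lambda$ has at least two frustrated plaquettes. In a slice of $\mathbb Z^4$, the edges dual to the frustrated plaquettes form a graph with all degrees at least two. A non-flat slice of $\mathbb Z^4$ therefore has at least four.

For a plaquette set $P$, define
$$\langle f\rangle_P=|G|^{1-|\Lambda_0|}\sum_{\operatorname{supp}\sigma=P}f(\sigma)\prod_{p\in P}\varphi(\sigma_p),\qquad w(P)=\langle1\rangle_P.$$

**Lemma 2.1.** *We have $w(P)\le\epsilon_\Lambda^{|P|}$.*

*Proof.* Let $q=(2N+2)/(N+2)$. Write $\sum'$ for $|G|^{1-|\Lambda_0|}\sum_{\operatorname{supp}\sigma=P}$. For a gauge invariant summand, this equals the sum over configurations with support $P$ that are trivial on any chosen spanning tree.

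For each of the $4N+4$ slices $\{x_i=t\}$ of $\Lambda$, let $D$ consist of the plaquettes of $P$ that lie in the slice or are parallel to $\mathbf e_i$. We claim that
$$\sum\nolimits'\prod_{p\in D}\varphi(\sigma_p)^q\le\epsilon_q^{q|D|}.\tag{2.1}$$
Say $i=4$. Take the tree formed by all edges in direction 4, the edges in direction 3 in the slice, those in direction 2 in one plane $\{x_3=\text{const}\}$ of the slice, and those in direction 1 on one line of that plane.

Work outwards from the line through the plane, the slice and the cube. Each remaining edge completes a plaquette whose other three edges are already known, and this plaquette lies in the slice or is parallel to $\mathbf e_4$. So $\sigma$ is determined by $(\sigma_p)_{p\in D}\in(G\setminus\{1\})^D$, which gives (2.1).

Each plaquette of $P$ belongs to $2N+4$ of the sets $D$, and $q(2N+4)=4N+4$. Hölder's inequality now gives
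$$w(P)=\sum\nolimits'\prod_D\Big(\prod_{p\in D}\varphi(\sigma_p)^q\Big)^{1/(4N+4)}\le\epsilon_q^{|P|}.\qquad\square$$

## 3. Polymer decomposition

Distances between plaquettes are $\ell^\infty$ distances between their centers. Two rectangles *overlap* if they share a unit cube.

**Definition 3.1.** Let $X$ be a nonempty plaquette set. Take the smallest rectangle containing every unit cube of $\Lambda$ that contains a plaquette of $X$. The *box* $R(X)$ is this rectangle, unless it has a side of length $N$, in which case $R(X)=\Lambda$. Let $r(X)$ be the length of its longest side.

Two sets $X,Y$ *interact* if their boxes overlap and
$$\operatorname{dist}(X,Y)\le\min(r(X),r(Y)).$$
Otherwise they are *compatible*. A *polymer* is either a single plaquette or the disjoint union of two interacting polymers. The same definitions apply in $\mathbb Z^4$.

**Lemma 3.2.**

(a) *Every finite plaquette set has a unique partition into pairwise compatible polymers.*

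(b) *A polymer $X$ satisfies $r(X)\le2|X|$. If $R(X)\ne\Lambda$, every slice meeting the interior of $R(X)$ contains a plaquette of $X$. If $R(X)=\Lambda$, at least $N-1$ parallel slices do.*

(c) *If $X,Y$ are compatible and $r(X)\le r(Y)$, then no plaquette of $Y$ lies in $R(X)$.*

*Proof.* (a) For existence, start from single plaquettes and merge interacting pairs for as long as possible. Enlarging two interacting sets keeps them interacting. By induction, every polymer contained in the given set therefore lies in one part of any compatible partition. This gives uniqueness.

(b) The assertions hold for one plaquette. They pass to unions, because the interiors of overlapping boxes intersect.

(c) Suppose $p\in Y$ lies in $R(X)$. A unit cube of $R(X)$ containing $p$ lies in $R(Y)$, and $\operatorname{dist}(X,Y)\le r(X)$. So $X$ and $Y$ interact. $\square$

The next lemma is proved in Appendix A.1. With $k=s$ it counts polymers.

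**Lemma 3.3.** *Let $k\le s$ and fix a plaquette $p$. At most $(10^{11}(s/k)^5)^{k-1}$ sets of $k$ plaquettes contain $p$ and are contained in some polymer of size at most $s$.*

We now integrate out one polymer $X$. Let $R=R(X)$. Call an edge of $R$ *inner* if every unit cube of $\Lambda$ containing it lies in $R$. Let $\partial R$ be the union of the facets of $R$ not contained in the boundary of $\Lambda$. The edges of $R$ that are not inner are those of $\partial R$, and no plaquette of $X$ lies in $\partial R$.

If $R=\Lambda$, then $\partial R$ is empty. Otherwise $\partial R$ is simply connected. Indeed, either it is a 3-sphere, or in some direction it contains exactly one of the two facets, and then it deformation retracts onto that facet.

By (F1), the number $z$ of ways to choose the inner edges so that $R$ is flat is the same for all configurations that are flat on $\partial R$. Define
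$$U_Xf(\sigma)=\frac1z\sum_\tau f(\tau)\prod_{p\in X}\varphi(\tau_p).$$
Here $\tau$ agrees with $\sigma$ off the inner edges, and its set of frustrated plaquettes in $R$ is exactly $X$. The sum is empty unless $\sigma$ is flat on $\partial R$. Every plaquette containing an inner edge lies in $R$. Summing first over the inner edges on both sides therefore gives
$$\langle f\rangle_{X\cup P}=\langle U_Xf\rangle_P\qquad\text{if no plaquette of $P$ lies in $R$.}\tag{3.1}$$

For a compatible family $\Gamma$ of polymers, write $\langle\cdot\rangle_\Gamma$ for the bracket associated with its union.

**Proposition 3.4.** *Let $\Gamma$ be a compatible family, and let $f,f_1,f_2$ be gauge invariant observables.*

(a) *We have $\langle1\rangle_\Gamma=\prod_{X\in\Gamma}w(X)$.*

(b) *Suppose $\Gamma=\Gamma_1\cup\Gamma_2$, and no box from $\Gamma_1$ overlaps a box from $\Gamma_2$. Suppose $f_1$ depends on no inner edge of a box from $\Gamma_2$, and vice versa. Then $\langle f_1f_2\rangle_\Gamma=\langle f_1\rangle_{\Gamma_1}\langle f_2\rangle_{\Gamma_2}$.*

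(c) *The value $\langle f\rangle_\Gamma$ is the same in all cubes that contain the edges of $f$ and contain the boxes of $\Gamma$ in their interior.*

*Proof.* The operators $U_X$ preserve gauge invariance, and $\langle f\rangle_\emptyset=f(\mathbf 1)$ by (F1). We induct on $|\Gamma|$. Take $X\in\Gamma$ with $r(X)$ minimal. By Lemma 3.2(c), we may apply (3.1) to remove $X$. This proves (c), since $U_X$ is the same in all the cubes considered.

For (a), $U_X1$ is a gauge invariant function of the edges of $\partial R$. By (F1) it is constant on configurations that are flat there. The constant is $\langle U_X1\rangle_\emptyset=w(X)$.

For (b), say $X\in\Gamma_1$. Then $U_X(f_1f_2)=(U_Xf_1)f_2$. The function $U_Xf_1$ depends only on the edges of $f_1$ and of $R(X)$. None of these is inner for a box from $\Gamma_2$, so the induction hypothesis applies. $\square$

Thus the polymers of $\operatorname{supp}\sigma$ form a random compatible family $\Gamma$ with law proportional to $\prod_{X\in\Gamma}w(X)$. From now on we ignore polymers of weight zero. Deleting polymers preserves compatibility, so for distinct $X_1,\dots,X_j$,
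$$\mathbb P(X_1,\dots,X_j\in\Gamma)\le w(X_1)\cdots w(X_j).\tag{3.2}$$
We write $f[\Gamma]=\langle f\rangle_\Gamma/\langle1\rangle_\Gamma$ for the conditional expectation of $f$ given $\Gamma$.

## 4. The swapping argument

A *chain from $A$* is a sequence $X_1,\dots,X_j$ of distinct polymers such that $R(X_1)$ has an inner edge in $A$ and consecutive boxes overlap. It *reaches* $A'$ if $R(X_j)$ has an inner edge in $A'$.

**Lemma 4.1.** *Let $f_1,f_2$ be observables on $A_1,A_2$, at distance at least $1$. Then*
$$|\mathrm{Cov}(f_1,f_2)|\le2\|f_1\|_\infty\|f_2\|_\infty\sum\prod_i2w(X_i),$$
*where the sum is over chains from $A_1$ that reach $A_2$.*

*Proof.* The two sets share no vertex, so the gauge average of $f_1f_2$ is the product of the gauge averages. We may thus assume that $f_1,f_2$ are gauge invariant.

Let $\Gamma,\Gamma'$ be independent samples. Call a polymer *attached* if it belongs to a chain from $A_1$ within $\Gamma\cup\Gamma'$. Split $\Gamma=\Gamma_{\rm a}\cup\Gamma_{\rm u}$ into its attached and unattached polymers, and split $\Gamma'$ likewise. Let $E$ be the event that no such chain reaches $A_2$.

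Attached and unattached boxes do not overlap. Hence exchanging $\Gamma_{\rm u}$ with $\Gamma'_{\rm u}$ is a measure preserving involution, and it preserves $E$. On $E$, Proposition 3.4 gives
$$(f_1f_2)[\Gamma]=f_1[\Gamma_{\rm a}]\,f_2[\Gamma_{\rm u}],\qquad f_1[\Gamma]\,f_2[\Gamma']=f_1[\Gamma_{\rm a}]\,f_2[\Gamma'_{\rm u}].$$
By the involution, these two variables have the same integral over $E$. The covariance is the difference of their full expectations, so its modulus is at most $2\|f_1\|_\infty\|f_2\|_\infty\mathbb P(E^c)$. A union bound and (3.2) finish the proof. $\square$

**Lemma 4.2.** *Let $v\ge0$ be a function on polymers such that, for every unit cube $c$,*
$$\sum_{X:\,R(X)\supset c}2(2|X|)^4v(X)\le\tfrac13.\tag{4.1}$$
*Then the sum of $\prod_i2v(X_i)$ over all chains from $A$ is at most $|A|/2$. Condition (4.1) holds for $v(X)=\eta^{|X|}$.*

*Proof.* A box $R(X)$ has at most $(2|X|)^4$ unit cubes. Summing from the end of the chain, the chains of length $j$ contribute at most $|A|3^{-j}$.

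A polymer of size $s$ whose box contains $c$ has a plaquette at distance less than $2s$ from the center of $c$. There are at most $6(4s)^4$ such plaquettes. By Lemma 3.3, the sum in (4.1) for $v(X)=\eta^{|X|}$ is at most
$$\sum_{s\ge1}12(2s)^4(4s)^4\,10^{11(s-1)}\eta^s=49152\,\eta\sum_{s\ge1}s^810^{1-s}<10^{-4}.\qquad\square$$

*Proof of Theorem 1.1.* Consider a chain that joins an edge of $A_1$ to an edge of $A_2$. These two edges are separated by a gap of at least $L$ in some coordinate. If no box of the chain is $\Lambda$, the interiors of its boxes form a connected set that meets the $L-1$ slices inside this gap. If some box is $\Lambda$, note that $N\ge L$.

In both cases, Lemma 3.2(b) and (F2) give $\sum_i|X_i|\ge2(L-1)$. By Lemma 2.1,
$$\prod_i2w(X_i)\le(\epsilon_\Lambda/\eta)^{2(L-1)}\prod_i2\eta^{|X_i|}.$$
Now apply Lemmas 4.1 and 4.2, starting from the smaller of the two sets. $\square$

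## 5. The infinite volume limit

We call $x_4$ *time*. For a polymer $X$ of $\mathbb Z^4$, let $d(X)$ be the number of time slices that contain a plaquette of $X$. By Proposition 3.4(c) and Lemma 2.1, the weight $w(X)$ is well defined and at most $\epsilon^{|X|}$.

*Proof of Theorem 1.2.* **Convergence.** Fix $\epsilon<\epsilon'<\eta$. Let $f$ be an observable on $A$, which we may take to be gauge invariant. Let $\Lambda,\Lambda'$ be cubes containing $A$ at distance at least $D$ from their boundaries, with $D$ so large that $\epsilon_\Lambda,\epsilon_{\Lambda'}\le\epsilon'$.

Sample $\Gamma$ in $\Lambda$ and $\Gamma'$ in $\Lambda'$ independently, and define attachment to $A$ as before. Let $E$ be the event that no attached box meets either boundary. By Proposition 3.4, exchanging the attached polymers is a measure preserving involution of $E$, and it interchanges $f[\Gamma]$ and $f[\Gamma']$.

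Off $E$ there is a chain of total size at least $D/2$. Summing over chains as in Lemma 4.2, we get
$$|\mu_\Lambda(f)-\mu_{\Lambda'}(f)|\le|A|\,\|f\|_\infty(\epsilon'/\eta)^{D/2}.$$
So the limit $\mu$ exists, and it is invariant under the symmetries of the lattice.

The same estimate shows that chains meeting the boundary contribute nothing in the limit. Hence Lemma 4.1 holds for $\mu$, with chains in $\mathbb Z^4$. For fixed $f,g$, a chain joining the edges of $f$ to those of $T^ng$ satisfies
$$\sum_id(X_i)\ge n-O(1).\tag{5.1}$$
Since $|X|\ge4d(X)$, Lemma 4.2 gives $e^{-m}\le(\epsilon/\eta)^4$.

**Removing the prefactor.** Let $\theta$ be reflection in $\{x_4=0\}$. For observables in $\{x_4\ge0\}$, put $(f,g)=\mu(\overline{\theta f}\,g)$. In a symmetric cube, the two halves are conditionally independent mirror images given the time zero slice. Therefore $(f,f)\ge0$. The associated seminorm satisfies $\|f\|^2\le\mu(|f|^2)$, and $T$ is symmetric for this form.

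Suppose $\mu(f)=0$. Then $\|T^nf\|^2=\mathrm{Cov}(\overline{\theta f},T^{2n}f)$. By Cauchy–Schwarz, $\|T^nf\|^2\le\|T^{n-1}f\|\,\|T^{n+1}f\|$, so the successive ratios of the sequence $\|T^nf\|$ are nondecreasing. The definition of $m$ now gives
$$\|Tf\|\le e^{-m}\|f\|\qquad\text{whenever }\mu(f)=0.\tag{5.2}$$

After a lattice symmetry, the two rectangles lie in $\{x_4\le0\}$ and $\{x_4\ge L\}$. Subtract the means and write $f_2=T^Lg$. Then $\mathrm{Cov}(f_1,f_2)=(\overline{\theta f_1},T^Lg)$, and (5.2) gives the stated bound. $\square$

## 6. Computation of the mass gap

In this section and the next, $\epsilon$ is below a small absolute constant and $\delta=\epsilon^{1/60}$. By (1.2), $\lambda e^\delta<1$. Theorem 1.3 rests on the following estimate.

**Proposition 6.1.** *Summing over polymers of $\mathbb Z^4$ modulo translations,*
$$\Xi:=\sum_X|X|^8\,w(X)\,(\lambda e^\delta)^{-d(X)}\le C\epsilon^{1/10}.$$

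We also need a lower bound on the probability of flatness. Condition on the event that no box of $\Gamma$ contains any of some given unit cubes. This only restricts the set of available polymers, so (3.2) still holds. By (4.1), a further cube then lies in a box with probability at most $\epsilon_\Lambda/\eta$. Hence a rectangle $B$ made of $j$ unit cubes satisfies
$$\mu(B\text{ is flat})\ge(1-\epsilon/\eta)^j.\tag{6.1}$$

*Proof of Theorem 1.3.* Let $v(X)=w(X)(\lambda e^\delta)^{-d(X)}$. At most $(2|X|)^4$ translates of $X$ have a box containing a given unit cube. So the sum in (4.1) is at most $512\,\Xi\le1/3$. Lemmas 4.1 and 4.2, together with (5.1), give $e^{-m}\le\lambda e^\delta$.

For the converse, fix a plaquette $p$ at time zero, and let $F$ be the event that it is frustrated. A polymer containing $p$ has $d(X)\ge1$, so (3.2) gives
$$\mu(F)\le\sum_{X\ni p}w(X)\le\lambda e^\delta\,\Xi\le C\epsilon^{1/10}\lambda.$$
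Multiplication by $1_F$ is an orthogonal projection $I$ for the form of Section 5. Since $T1=1$, (5.2) gives $\|ITI\|\le\mu(F)+e^{-m}$. Let $F_n$ be the event that $p+t\mathbf e_4$ is frustrated for all $0\le t\le n$. Then
$$\mu(F_n)=(1,I(ITI)^n1)\le(\mu(F)+e^{-m})^n.\tag{6.2}$$

Fix an edge $e$ of $p$. Let $B$ be the rectangle formed by the $4(n+2)$ unit cubes that contain one of the edges $e+t\mathbf e_4$, $0\le t\le n$. A configuration that is flat on $B$ is determined by its values off these $n+1$ edges. By (F1), we may compute in a gauge in which it is trivial on $B$.

Giving these edges values $g_0,\dots,g_n\ne1$ produces a configuration in $F_n$. It multiplies the weight by
$$\varphi(g_0)^3M(g_0,g_1)\cdots M(g_{n-1},g_n)\varphi(g_n)^3.$$
Summing over the $g_t$ and using (6.1),
$$\mu(F_n)\ge(1-\epsilon/\eta)^{4(n+2)}\sum_{g,h\neq1}\varphi(g)^3M^n(g,h)\varphi(h)^3.$$
By the Perron–Frobenius theorem, the $n$th root of the last sum tends to $\lambda$. Comparing with (6.2),
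$$e^{-m}\ge\lambda\big((1-\epsilon/\eta)^4-C\epsilon^{1/10}\big)\ge\lambda e^{-\delta}.\qquad\square$$

## 7. Weight bound

In this section we prove Proposition 6.1. Slices are now time slices, identified with $\mathbb Z^3$. A configuration or gauge transformation is *finite* if it equals $1$ at all but finitely many places. A *class* is an orbit of finite configurations under finite gauge transformations. This action is free, and it has the following property.

- **(F3)** Two configurations in one class have the same ordered product along every coordinate line. They coincide if they agree on all edges of one direction.

Put $\psi(1)=0$ and $\psi(g)=\varphi(g)/\epsilon$ for $g\ne1$. Then
$$\sum_g\psi(g)^2=1,\qquad b:=\max\psi=a/\epsilon\le1.$$
Fix a representative of each class on $\mathbb Z^3$, taking $\mathbf 1$ for the flat class. For classes $x,y$ and a finite edge set $S$, define
$$W(x)=\prod_{p\in\operatorname{supp}x}\psi(x_p),\qquad K_S(x,y)=\sum_z\Pi(z),\qquad\Pi(z)=\prod_{e\in S}\psi(x_ez_e^{-1}).$$
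Here $z$ ranges over the members of $y$ that differ from $x$ exactly on $S$. The kernel $K_S$ is symmetric and independent of the representatives, and $K_\emptyset$ is the identity. All norms refer to counting measure.

Let $X$ be a polymer with $d=d(X)$, translated so that its box occupies the times $[0,d+1]$. Let $Q_t$ be the part of $X$ in slice $t$. By Lemma 3.2(b), it is nonempty exactly for $1\le t\le d$. Let $S_t=\{e:e\times[t,t+1]\in X\}$. Let $W_t$ be multiplication by $W$ on the classes with support $Q_t$, and by zero elsewhere.

**Lemma 7.1.** *We have $w(X)\le\epsilon^{|X|}\,(K_{S_0}W_1K_{S_1}\cdots W_dK_{S_d})(\mathbf 1,\mathbf 1)$.*

*Proof.* Recall that $w(X)=U_X1(\mathbf 1)$. Two configurations in the sum defining $U_X1(\mathbf 1)$ that lie in one class differ by a gauge transformation supported in the interior of $R(X)$. Distinct such transformations give distinct flat fillings of $R(X)$, so the normalization of $U_X$ is at least their number. Hence $w(X)$ is at most the sum of $\prod_{p\in X}\varphi(\sigma_p)$ over classes on $\mathbb Z^4$ with support $X$.

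Each such class has a member whose slices are the chosen representatives. The timelike edges between consecutive slices $x,y$ form a finite gauge transformation $h$. It is determined by $z=h\cdot y$, and the plaquette above $e$ has holonomy $x_ez_e^{-1}$. Summing over the slices and over $z$ gives the bound. $\square$

Call a slice *minimal at $e$* if its support consists of the four plaquettes of $\mathbb Z^3$ containing the edge $e$. Changing the value on $e$ so that one of the four becomes flat makes all of them flat, by (F2). So the classes with this support are those of the configurations equal to some $g\ne1$ on $e$ and to $1$ elsewhere. By (F3) we may identify them with $G\setminus\{1\}$, and then $W=\psi^4$.

**Lemma 7.2.** *On the classes with a given nonempty, non-minimal support $Q$, we have $\|W\|_\infty\le b^4$ and $\|W\|_{4/3}\le b^{7/2}$.*

*Proof.* The first bound holds because $|Q|\ge4$. For the second, regard $Q$ as a graph in the dual lattice, and fix a direction $j$. A *top* is a vertex with no edge of $Q$ in the positive $j$ direction. A *layer* is a component of the graph obtained by deleting the edges of direction $j$. Let $s_j$ be the number of tops minus the number of layers that consist entirely of tops. Lemma A.1 shows that $s_1+s_2+s_3\ge7$.

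Let $Q^j$ be the set of plaquettes of $Q$ parallel to $\mathbf e_j$. These are the edges of the layers. In each layer, take the vertices that are not tops as roots, or take any one vertex if there are none. Choose a spanning forest with one root in each tree. These forests have $s_j$ edges in total.

Use the gauge in which all edges of direction $j$ are trivial, as are all edges with sufficiently negative $j$th coordinate. The configuration is then determined, level by level, by its holonomies on $Q^j$.

A top is a 3-cell whose upper face is flat. Given the lower levels, the holonomy on any one of its four side faces is determined by the other three. Working from the leaves to the roots, we see that the holonomies on the forest edges are determined by the remaining ones. Therefore
$$\sum_x\prod_{p\in Q^j}\psi(x_p)^2\le b^{2s_j}.$$
Each plaquette of $Q$ lies in two of the sets $Q^j$. Hölder's inequality gives $\sum_xW(x)^{4/3}\le b^{2(s_1+s_2+s_3)/3}\le b^{14/3}$. $\square$

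**Lemma 7.3.**

(a) *If $S\ne\emptyset$, the entries of $K_S$ are at most $b$, and $\|K_S\|_{8/7\to8}\le b^{1/2}$.*

(b) *If $S\not\subset\{e\}$, then for functions on the classes that are minimal at $e$,*
$$\|K_SW^{1/2}\|_{2\to\infty}\le b^3,\qquad\|K_SW^{1/2}\|_{2\to8}\le b^{9/4}.$$

*Proof.* (a) Fix $x$. Summing over all $y$ and $z$ gives $\sum\Pi^2\le1$. By symmetry, the same holds with $y$ fixed.

Now fix both $x$ and $y$, and write $\Pi=\Pi_1\Pi_2\Pi_3$ according to the directions of the edges. By (F3), $z$ is determined by its values on the edges of $S$ in direction $j$. If there are such edges, one of these values is determined by the others. So $\sum_z\Pi_j^2\le1$ for every $j$, and $\sum_z\Pi_j^2\le b^2$ for some $j$. Hölder's inequality gives $\sum_z\Pi^{2/3}\le b^{2/3}$. Since $\Pi\le b$, it follows that $K_S(x,y)\le b$.

For $u,v\ge0$, another application of Hölder's inequality, with all sums over $(x,y,z)$, gives
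$$\sum u(x)v(y)\Pi\le\Big(\sum u^{8/7}\Pi^2\Big)^{1/8}\Big(\sum v^{8/7}\Pi^2\Big)^{1/8}\Big(\sum u^{8/7}v^{8/7}\Pi^{2/3}\Big)^{3/4}\le b^{1/2}\|u\|_{8/7}\|v\|_{8/7}.$$

(b) Let $v\ge0$ with $\|v\|_2=1$. Put $u=\psi^2v$ and $S'=S\setminus\{e\}$. Then $H=K_SW^{1/2}v$ is given by
$$H(y)=\sum_z\Pi'(z)\,\tilde u(z_e),\qquad\Pi'(z)=\prod_{e'\in S'}\psi(z_{e'}).$$
Here $z\in y$ ranges over the configurations whose nontrivial edges other than $e$ are exactly those of $S'$. The function $\tilde u$ equals $u$ if $e\notin S$, and equals the convolution of $u$ and $\psi$ if $e\in S$. In both cases, Young's and Hölder's inequalities give
$$\|\tilde u\|_\infty\le\|u\|_2\le b^2,\qquad\|\tilde u\|_4\le\|u\|_{4/3}\le\|\psi^2\|_4\le b^{3/2}.$$

By (F3), $z\in y$ is determined by its values on the edges of $S'$ in any one direction. (The value $z_e$ is recovered from the product along its line.) As in (a), we get $\sum_z(\Pi')^{2/3}\le1$.

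If $|S'|\ge3$, then $(\Pi')^{1/3}\le b$. If $|S'|\le2$, some direction has no edge of $S'$, so there is at most one $z$. In either case $\sum_z\Pi'\le b$, and so $\|H\|_\infty\le b^3$.

Finally,
$$H(y)^4\le\Big(\sum_z(\Pi')^{2/3}\Big)^3\sum_z(\Pi')^2\,\tilde u(z_e)^4.$$
Summing over $y$ gives $\|H\|_4\le\|\tilde u\|_4\le b^{3/2}$. Hence $\|H\|_8\le(\|H\|_4\|H\|_\infty)^{1/2}\le b^{9/4}$. $\square$

Call the step from time $t$ to $t+1$ *straight* if both slices are minimal at the same edge $e$ and $S_t\subset\{e\}$. If a non-straight step joins a slice that is minimal at $e$ to a non-flat slice, then $S_t\not\subset\{e\}$. Also, $S_0$ and $S_d$ are nonempty.

The *core* of $X$ consists of the timelike plaquettes of the non-straight steps, together with the sets $Q_t$ adjacent to these steps. Every omitted slice repeats the previous one. So the core determines $X$, apart from the choice $S_t\in\{\emptyset,\{e\}\}$ at each straight step. In particular it determines $d$ and the *excess*
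$$n=\sum_{t=1}^d(|Q_t|-4)+\sum_{t\text{ not straight}}|S_t|\ \ge1.$$
Each non-minimal slice contributes at least $1$ to $n$. Each minimal slice of the core is adjacent to a non-straight step with $S_t\ne\emptyset$. So the core has at most $2n$ slices, and its size $k$ satisfies
$$n\le k\le9n,\qquad k\le|X|\le5d+n.\tag{7.1}$$

**Lemma 7.4.** *The total weight of the polymers with a given core is at most $\lambda^d\epsilon^n$.*

*Proof.* If $d=0$, this follows from $w(X)\le\epsilon^{|X|}$. Let $d\ge1$, and let $\nu$ be the number of straight steps. Cut the product in Lemma 7.1 at every minimal slice, writing $W=W^{1/2}W^{1/2}$.

At a straight step, sum over the two choices of $S_t$ and include the corresponding powers of $\epsilon$. This gives
$$\epsilon^4\,W^{1/2}(K_\emptyset+\epsilon K_{\{e\}})W^{1/2}=M,$$
which has norm $\lambda$ on $\ell^2$. The remaining power of $\epsilon$ is $\epsilon^{n+4(d-\nu)}$.

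A run of $j\ge1$ consecutive non-minimal slices, with the steps between them, maps $\ell^8$ to $\ell^{8/7}$ with norm at most $b^{4j-1/2}$. Indeed, the first slice contributes $b^{7/2}$ by Lemma 7.2. Each further slice contributes $b^4$ if its step has $S=\emptyset$, and $b^{1/2}b^{7/2}$ otherwise.

Note that $\|\psi^2\|_2\le b$. Lemma 7.3 and duality now bound each remaining piece, where $j$ is the number of non-minimal slices in the piece.

- A non-straight piece between two minimal slices has $\ell^2$ operator norm at most $b^{4j+4}$. The bound is $b^{9/4}b^{4j-1/2}b^{9/4}$ for $j\ge1$, and $b^3\cdot b$ for $j=0$.
- Each of the two end pieces is a vector of $\ell^2$ norm at most $b^{4j+2}$. The bound is $b^{1/2}b^{4j-1/2}b^{9/4}$ for $j\ge1$, and $b\cdot b$ for $j=0$.
- If no slice is minimal, the whole product is at most $b^{1/2}b^{4d-1/2}b^{1/2}\le b^{4d}$.

Together these pieces contribute at most $b^{4(d-\nu)}$. The total weight is thus at most $\lambda^\nu a^{4(d-\nu)}\epsilon^n$, and $a^4\le\lambda$ by (1.2). $\square$

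*Proof of Proposition 6.1.* Fix $n$ and $d$. By Lemma 3.3 and (7.1), there are at most $C^n(1+5d/n)^{45n}$ cores modulo translations. Also $|X|^8\le C^n(1+5d/n)^{8n}$. Lemma 7.4 gives
$$\Xi\le\sum_{n\ge1}(C\epsilon)^n\sum_{d\ge0}(1+5d/n)^{53n}e^{-\delta d}.$$
Since $1+5x\le(530/\delta)e^{\delta x/106}$ for $x\ge0$, the inner sum is at most $(C\delta^{-54})^n$. Finally, $\epsilon\delta^{-54}=\epsilon^{1/10}$. $\square$

## 8. Supports of general shape

The idea is to find a single defect that is a cheapest explanation for what is seen on each of two interlaced sets.

*Proof of Theorem 1.4.* Here $\epsilon=a$. Let $k=6L+2$, $H=6k^2$ and $V=\{0,\dots,k-1\}^3$. Let $\tau$ equal $-1$ exactly on the edges from $(x,0)$ to $(x,1)$ with $x\in V$. It has $H$ frustrated plaquettes.

For $x\in\mathbb Z^3$, write $\bar x$ for $x_1+x_2+x_3$ modulo $k$. Define
$$D_1=\{x_1=-2k\}\cup\{-2k\le x_1\le2k,\ \bar x\in\{0,1\}\},$$
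$$D_2=\{x_1=3k\}\cup\{-k\le x_1\le3k,\ \bar x\in\{k/2,k/2+1\}\}.$$
These sets are connected and at distance at least $L$. Within $[-k,2k]^3$, every coordinate line through $V$ meets $D_i$ inside $V$ and on both sides of $V$. Replace $D_i$ by a finite connected subset that contains $D_i\cap[-k,2k]^3$.

Let $B=B'\times[-H,H]$, where $B'$ is a rectangle containing $D_1\cup D_2\cup[-k,2k]^3$. Let $E_i$ be the event that $\sigma_p=\tau_p$ for all plaquettes with vertices in $D_i\times[-H,H]$.

We claim that $E_i$ forces at least $H$ frustrated plaquettes in $B$. Otherwise $B$ has flat time slices at some times $t_-\le0<t_+$. Choose a gauge in which both are trivial, and let $s(x)$ be the product of the timelike edges above $x$ between these times.

For neighbors $x,y$, the product $s(x)s(y)$ equals the product of the plaquettes in the strip above the edge $xy$. Since $D_i$ is connected, $E_i$ implies that $s=\pm(-1)^{1_V}$ on $D_i$. So $s$ changes sign at least twice on each of the $3k^2$ coordinate lines through $V$. This gives $H$ frustrated plaquettes, a contradiction.

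If $H$ given plaquettes are frustrated, the polymers covering them have total size at least $H$. By (3.2) and (4.1), this has probability at most $(Ca)^H$. Hence $p_i:=\mu(E_i)\le C_La^H$, where $C_L$ depends only on $L$.

On the other hand, multiplying by $\tau$ sends configurations that are flat on $B$ into $E_1\cap E_2$. By (6.1), $p_{12}:=\mu(E_1\cap E_2)\ge a^H/2$ for large $\beta$.

Take $j=\lfloor a^{-H}\rfloor$ translates of $B$, and let $f_i$ be the indicator that none of the corresponding translates of $E_i$ occurs. As the translates move apart they become independent, by Theorem 1.1. So the covariance tends to
$$(1-p_1-p_2+p_{12})^j-(1-p_1)^j(1-p_2)^j\ge j\,(p_{12}-p_1p_2)(1-p_1-p_2)^j.$$
The right side stays above a positive constant depending only on $L$ as $\beta\to\infty$. $\square$

## Appendix A. Combinatorial facts

### A.1. Counting subsets of polymers

*Proof of Lemma 3.3.* Let $X$ be a polymer, $p\in X$, and $t\ge1$ an integer. We first show that at least $\min(|X|,t)$ plaquettes of $X$ lie within distance $4(t-1)$ of $p$.

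This is clear for one plaquette. Let $X$ be the union of interacting polymers $X_1\ni p$ and $X_2$, for which the claim holds. If $|X_1|\ge t$, we are done. Otherwise all of $X_1$ lies within the required distance, and some $p'\in X_2$ lies within distance $2r(X_1)\le4|X_1|$ of $p$. Apply the claim to $X_2$, $p'$ and $t-|X_1|$.

Now suppose that $j\ge2$ plaquettes of $X$ are pairwise at distance at least $D>0$, and take $t=\lceil D/8\rceil$. The balls of radius $4(t-1)$ around them are disjoint, so $j\min(|X|,t)\le|X|$. Hence $D\le8|X|/j$.

Let $Y$ be one of the sets being counted. Order it starting from $p$, always choosing next a plaquette farthest from those already chosen. Join each plaquette to its nearest predecessor. The resulting edge lengths are nonincreasing, so the edge of the $j$th plaquette has length at most $8s/j$. Thus $Y$ has a spanning tree whose edge lengths have product at most
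$$(8s)^{k-1}/k!\le(8es/k)^{k-1}.$$

At most $64i^3+16i$ plaquettes are at distance $i/2$ from a given one, so $\sum_{p'\ne p}\operatorname{dist}(p,p')^{-5}<4000$. Give each tree the weight $\prod(\text{edge length})^{-5}$. By Cayley's formula, the total weight of all trees on $k$ plaquettes containing $p$ is at most
$$\frac{k^{k-2}}{(k-1)!}\,4000^{k-1}\le(4000e)^{k-1}.$$
Each $Y$ contributes at least $(8es/k)^{-5(k-1)}$. The lemma follows, since $4000e(8e)^5<10^{11}$. $\square$

### A.2. Non-minimal slices

**Lemma A.1.** *Let $Q$ be a nonempty finite subgraph of $\mathbb Z^3$ with all degrees at least two, other than a unit square. Define $s_j$ as in the proof of Lemma 7.2. Then $s_1+s_2+s_3\ge7$.*

*Proof.* Let $Q$ have $V$ vertices and $E$ edges, and let $t_j$ be the number of tops in direction $j$. Then $t_1+t_2+t_3=3V-E$.

A layer with $t$ tops contributes $t$ to $s_j$, or $t-1$ if it consists entirely of tops. In the second case $t\ge2$, by the degree condition. So the contribution is always at least $t/2$. It exceeds $t/2$ if the layer contains a top and has at least three vertices.

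A vertex with maximal coordinate sum is a top in every direction, and it has edges in two different directions. Its layer for the third direction is of the kind just described. Hence
$$s_1+s_2+s_3>(3V-E)/2,$$
and we are done if $3V-E\ge12$.

The number $t_j$ is at least the size of the projection of the vertex set along direction $j$. The Loomis–Whitney inequality [LW49] therefore gives $t_1t_2t_3\ge V^2$. If $V\ge7$, this forces $t_1+t_2+t_3\ge12$.

Suppose $V\le6$. If $Q$ contains no unit square, it is a 6-cycle, and $3V-E=12$. Otherwise, each vertex outside a given square has at most one neighbor in it. The degree condition then forces $Q$ to consist of two squares sharing an edge. In that case $3V-E=11$, and in each direction exactly one layer consists entirely of tops. So $s_1+s_2+s_3=8$. $\square$
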